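\documentclass[a4paper,fleqn,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dC}{\mathbb C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Resolvent entries and rational interpolants]
{Resolvent entries and the convergence of rational interpolants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The convergents of a bounded continued fraction of type $R_{II}$
approximate the $m$-function of a tridiagonal pencil $zB-A$.
Beckermann, Derevyagin and Zhedanov established their locally uniform
convergence outside the numerical range, and, for a subsequence
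containing one of any two consecutive convergents, uniform convergence
in neighborhoods and convergence in capacity in the resolvent set.

We give one short proof of all three assertions. The error of a
convergent is a quotient of entries of the resolvent, and the fact that
the resolvent inverts the pencil provides a denominator which is not
small. We also give a direct proof of their description of the spectrum
for Markov functions, and remove from it the assumption that the
interpolation points tend to infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A Markov function
\[
   \varphi(z)=\int_a^b\frac{d\mu(t)}{z-t},
\]
with $\mu$ a probability measure of infinite support, is the upper left
entry of the resolvent of a Jacobi matrix. Replacing this matrix by its
finite sections produces the Pad\'e approximants of $\varphi$ at
infinity. Their convergence is therefore a question about finite
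sections, and in this form it makes sense for any bounded tridiagonal
matrix. The difficulty is that a section may be singular at a point
where the infinite matrix is invertible.

Ambroladze \cite{Am} found, for real Jacobi matrices, that a dense
subsequence of approximants still converges uniformly near such a
point. For complex Jacobi matrices, the resolvent set was characterized
in \cite{AKV}, convergence outside the numerical range was obtained in
\cite{BK}, and convergence in neighborhoods and in capacity in
\cite{B99,B01}. Multipoint Pad\'e approximation leads instead to the
$R_{II}$-fractions of \cite{IM} and to pencils $zB-A$ of two tridiagonal
matrices \cite{Z,DZ}. The main result of Beckermann, Derevyagin and
Zhedanov \cite[Theorems~3.3, 3.5 and~3.6]{BDZ} extends the three
convergence statements to such pencils. It is restated below as
Theorem~\ref{main}.

The shortest proof known to us is the one in \cite{BDZ}, modeled on
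\cite{B01}. It first expresses the resolvent through solutions of the
recurrence relation. Next, a Christoffel--Darboux type identity and two
norm estimates show that the ratios of consecutive denominators are
normal in the chordal metric. This is combined with the
Liouville--Ostrogradsky formula and with a lemma from \cite{B99} which
controls the poles of a normal meromorphic family. The numerical range
is treated separately, by strong resolvent convergence and Vitali's
theorem.

Our purpose is to show that none of these steps is needed. Write
$G=(zB-A)^{-1}$, let $m=G_{00}$, and let $m_n$ be the $n$th convergent.
Then
\[
   m-m_{\min(j,k)}=\frac{G_{j0}\,G_{0k}}{G_{jk}} .
\]
The numerator is geometrically small. The denominator is holomorphic,
locally bounded uniformly in $j,k$, and we are free to choose it. Each
diagonal entry of $(zB-A)G=I$ is a sum of three terms, so one of them
has modulus at least $1/3$, and this makes the choice. Outside the
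numerical range, $j=k$ always works.

In \S\ref{sec2} we prove the error formula and the decay of the
numerator. The proof of Theorem~\ref{main} occupies
\S\ref{sec3.1}--\S\ref{sec3.3}. Beyond elementary function theory and
operator theory, it uses only the value of the capacity of a
lemniscate. The rest of the paper is not needed for that proof. In
\S\ref{sec3.4} we discuss unbounded sets and recover the resolvent
criterion \cite[Theorem~2.3]{BDZ}. In \S\ref{sec4} we return to Markov
functions and give a short proof of \cite[Theorem~5.4]{BDZ}, followed by
an extension. References to \cite{BDZ} use the numbering of the arXiv
version.

\section{Linear pencils and the entries of their resolvents}\label{sec2}

\subsection{Convergents and $m$-functions}

Let $\beta_n,\alpha_n^L,\alpha_n^R$ be nonzero polynomials of degree at
most one with uniformly bounded coefficients. The continued fraction
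\[
  \cfrac{1}{\beta_0-\cfrac{\alpha_0^L\alpha_0^R}
  {\beta_1-\cfrac{\alpha_1^L\alpha_1^R}{\beta_2-\cdots}}}
\]
corresponds to the tridiagonal pencil $T(z)=zB-A$ with entries
\[
  T_{nn}=\beta_n,\qquad T_{n+1,n}=-\alpha_n^L,\qquad
  T_{n,n+1}=-\alpha_n^R,\qquad n\ge0 .
\]
Here $A,B$ are bounded operators in $\ell^2$, whose canonical basis is
$e_0,e_1,\dots$. Denote by $T_{[i:k]}$ the section with rows and columns
$i,\dots,k$. The $n$th convergent is $m_n=p_n/q_n$, where
$q_n=\det T_{[0:n-1]}$ and $p_n=\det T_{[1:n-1]}$. By Cramer's rule,
\[
   m_n(z)=\bigl(T_{[0:n-1]}(z)^{-1}\bigr)_{00}
   \qquad\text{if } q_n(z)\ne0 .
\]
In \cite{BDZ} this function is called $m_{[0:n-1]}$.

The resolvent set $\rho$ consists of the points $z\in\dC$ where $T(z)$
has a bounded inverse $G(z)$, together with $\infty$ if $B$ has a
bounded inverse. It is an open subset of the Riemann sphere
$\overline\dC$, and compactness is understood in $\overline\dC$. The
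$m$-function is $m=G_{00}$. If $\infty\in\rho$, then $T(z)/z=B-A/z$ and
its inverse $zG(z)$ are holomorphic at $\infty$. Hence, in all cases,
$G$ and the products $T_{il}G_{jk}$ are holomorphic in $\rho$, and both
$\|G\|$ and $\|T\|\,\|G\|$ are bounded on compact subsets of $\rho$.

\subsection{The error of a convergent}

For $j=k$ the next lemma is the familiar Schur complement formula. In
general it expresses the classical rank one structure of inverses of
tridiagonal matrices \cite{GK}, and it could also be read off from the
resolvent formula in \cite{AKV,BDZ}. A direct proof is shorter.

\begin{lemma}\label{error}
Let $z\in\rho\cap\dC$, $j,k\ge1$ and $n=\min(j,k)$. If
$G_{jk}(z)\neq0$, then $q_n(z)\ne0$ and, at the point $z$,
\[
   m-m_n=\frac{G_{j0}\,G_{0k}}{G_{jk}} .
\]
\end{lemma}

\begin{proof}
Transposing $T$ if necessary, we may assume that $j=n\le k$. Suppose
that $y^\top T_{[0:n-1]}=0$, and extend $y$ by zeros. Since $T$ is
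tridiagonal, $y^\top T=c\,e_n^\top$ for some scalar $c$, that is,
$y^\top=c\,e_n^\top G$. The $k$th component gives $0=c\,G_{nk}$. Thus
$c=0$ and $y=0$, so $q_n(z)\neq0$.

Now put $v=Ge_0-(G_{n0}/G_{nk})\,Ge_k$. Then $v_n=0$, and $Tv$ agrees
with $e_0$ in its first $n$ components. Therefore
$T_{[0:n-1]}(v_0,\dots,v_{n-1})^\top=e_0$, and
$m_n=v_0=G_{00}-G_{n0}G_{0k}/G_{nk}$.
\end{proof}

The numerator is estimated by a weak form of the theorem of Demko, Moss
and Smith \cite{DMS}. We include a proof along their lines.

\begin{lemma}\label{decay}
Let $z\in\rho\cap\dC$, and let $\kappa>1$ satisfy
$\|T\|\,\|G\|\le\kappa$ at $z$. Then, with
$\delta=\sqrt{1-\kappa^{-2}}$,
\[
    \|T\|\,|G_{jk}|\le\kappa^2\delta^{|j-k|-1},\qquad j,k\ge0 .
\]
\end{lemma}

\begin{proof}
Scale $T$ so that $\|T\|=1$. Then $Q=I-T^*T$ satisfies
$0\le Q\le\delta^2$, and $G=\sum_{l\ge0}Q^lT^*$. The $l$th term has norm
at most $\delta^{2l}$, and its $(j,k)$ entry vanishes unless
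$2l+1\ge|j-k|$. Sum the remaining geometric series, using
$1-\delta^2=\kappa^{-2}$.
\end{proof}

By the two lemmas, for each compact $K\subset\rho$ there are $C>0$ and
$\delta\in(0,1)$ such that, for all $j,k\ge1$,
\begin{equation}\label{basic}
   |m-m_{\min(j,k)}|\le\frac{C\,\delta^{j+k}}{\|T\|^2\,|G_{jk}|}
\end{equation}
at every finite point of $K$ where $G_{jk}\ne0$.

\section{Convergence of the rational interpolants}\label{sec3}

The numerical range of the pencil is
\[
   W=\{z\in\dC:\ \langle T(z)y,y\rangle=0\text{ for some }y\ne0\}.
\]
Some of the assertions below require that $0$ lie outside the closed
numerical range of $B$, that is,
\begin{equation}\label{NR}
   d:=\inf_{\|y\|=1}|\langle By,y\rangle|>0 .
\end{equation}
We say that $h_n\to m$ in capacity in $V$ if, for each $\eta>0$, the
logarithmic capacity of $\{z\in V\cap\dC:|m(z)-h_n(z)|\ge\eta\}$ tends
to zero. We shall use that capacity is monotone, and that
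$\capa\{|\omega|\le c^N\}=c$ for $c>0$ and any monic polynomial $\omega$
of degree $N\ge1$, see \cite[Theorem~5.2.5]{R}.

\begin{theorem}[\cite{BDZ}]\label{main}
Let $zB-A$ be a bounded tridiagonal pencil as above.
\begin{enumerate}
\item[(i)] If \eqref{NR} holds, then
$\overline\dC\setminus\overline W\subset\rho$, and $m_n\to m$ locally
uniformly in $\overline\dC\setminus\overline W$.
\item[(ii)] For each $\xi\in\rho$ there are $\epsilon_n\in\{0,1\}$ such
that $m_{n+\epsilon_n}\to m$ uniformly in a closed neighborhood of $\xi$
contained in $\rho$.
\item[(iii)] For each connected component $\Omega$ of $\rho$ there are
$\epsilon_n\in\{0,1\}$ such that $m_{n+\epsilon_n}\to m$ in capacity in
every compact $V\subset\Omega$. If \eqref{NR} holds and
$\Omega\not\subset\overline W$, one may take $\epsilon_n=0$ for all $n$.
\end{enumerate}
\end{theorem}

\subsection{Outside the numerical range}\label{sec3.1}

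\begin{proof}[Proof of \textup{(i)}]
By \eqref{NR}, $W$ is the bounded set of all quotients
$\langle Ay,y\rangle/\langle By,y\rangle$ with $y\neq0$. Hence, for
$z\in\dC\setminus\overline W$,
\[
   |\langle T(z)y,y\rangle|\ge\tau(z)\|y\|^2,\qquad
   \tau(z):=d\,\dist(z,W)>0 .
\]
So $T(z)$ and $T(z)^*$ are bounded below, and $z\in\rho$. In the same
way \eqref{NR} gives $\infty\in\rho$. For $y=Ge_n$ we have
$|\langle Ty,y\rangle|=|G_{nn}|$ and $\|y\|\ge1/\|T\|$, so that
\begin{equation}\label{diag}
   \|T\|^2\,|G_{nn}|\ge\tau .
\end{equation}
Now \eqref{basic} with $j=k=n$ yields $|m-m_n|\le C\delta^{2n}/\tau$ on
any compact $K\subset\overline\dC\setminus\overline W$, at $\infty$ by
continuity. Since $\tau$ is bounded away from zero on $K$, the claim
follows.
\end{proof}

\subsection{Near a point of the resolvent set}\label{sec3.2}

\begin{proof}[Proof of \textup{(ii)}]
For $n\ge1$, the $(n+1,n+1)$ entry of $TG=I$ reads
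\[
   \sum_{j=n}^{n+2}T_{n+1,j}\,G_{j,n+1}=1 .
\]
Choose a term $f_n=T_{n+1,j}G_{j,n+1}$ with $|f_n(\xi)|\ge1/3$, and
define $\epsilon_n\in\{0,1\}$ by $n+\epsilon_n=\min(j,n+1)$. We have
$|f_n|\le\|T\|\,|G_{j,n+1}|$, and $1/\|T\|\le\|G\|$ is locally bounded.
Thus \eqref{basic} gives, on each compact $K\subset\rho$,
\begin{equation}\label{key}
   |m-m_{n+\epsilon_n}|\le\frac{C'\delta^{2n}}{|f_n|}
   \qquad\text{wherever } f_n\ne0,
\end{equation}
with $C'$ and $\delta<1$ depending only on $K$. (The point $\infty$ is
again included by continuity.)

The functions $f_n$ are holomorphic in $\rho$ and bounded by
$\|T\|\,\|G\|$, hence equicontinuous by Cauchy's estimate. So
$|f_n|\ge1/4$ in a closed neighborhood of $\xi$ that does not depend on
$n$, and \eqref{key} completes the proof.
\end{proof}

\subsection{In a component of the resolvent set}\label{sec3.3}

\begin{proof}[Proof of \textup{(iii)}]
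For the first assertion choose $\xi\in\Omega$, with $\xi=\infty$ if
$\infty\in\Omega$, and take $f_n$ and $\epsilon_n$ as in \S\ref{sec3.2}.
For the second choose a finite $\xi\in\Omega\setminus\overline W$, and
take $f_n=G_{nn}$ and $\epsilon_n=0$. Then \eqref{key} again follows
from \eqref{basic}, and \eqref{diag} bounds $|f_n(\xi)|$ from below.

In both cases, then, the $f_n$ are holomorphic and locally uniformly
bounded in $\Omega$, they satisfy \eqref{key}, and
$\inf_n|f_n(\xi)|>0$. If $\infty\in\Omega$, the convergence is uniform
near $\infty$, by \S\ref{sec3.2} in the first case and by (i) in the
second. We may therefore assume that $V\subset\dC$.

Fix $\eta>0$, put $E_n=\{z\in V:|m-m_{n+\epsilon_n}|\ge\eta\}$, and
suppose that $\capa E_n>c>0$ along a subsequence. By Montel's theorem we
may assume that along this subsequence $f_n\to f$ locally uniformly in
$\Omega$. As $f(\xi)\neq0$, the function $f$ has finitely many zeros in
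$V$. Let $\omega$ be a monic polynomial of degree $N\ge1$ vanishing at
all of them. On the compact set $V\cap\{|\omega|\ge c^N\}$, the modulus
$|f|$ has a positive lower bound, so the convergence there is uniform by
\eqref{key}. Hence $E_n\subset\{|\omega|\le c^N\}$ for large $n$ in the
subsequence. This gives $\capa E_n\le c$, a contradiction.
\end{proof}

\subsection{Complements}\label{sec3.4}

\begin{remark}
Theorem~3.6 of \cite{BDZ} is stated for a closed connected
$V\subset\rho$ with compact boundary. If $V$ is bounded, or if $B$ is
boundedly invertible, the closure of $V$ in $\overline\dC$ is a compact
subset of one component of $\rho$, and (iii) applies. In the remaining
case, where $V$ is unbounded and $\infty\notin\rho$, part (iii) gives
convergence in capacity on all compact subsets of $V$.

Nothing more can be asked in that case. Take $\beta_0=\beta_1=1$,
$\beta_2=1/2$, $\beta_n=5/2$ for $n\ge3$, $\alpha_0^R=z$, and all other
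$\alpha_n^L,\alpha_n^R$ equal to $1$. Then $T(z)$ is a finite rank
perturbation of an invertible matrix, so it is invertible as soon as it
is injective. If $y\in\ell^2$ and $T(z)y=c\,e_0$, the rows $n\ge3$ force
$y_n=2^{2-n}y_2$ for $n\ge2$. Rows $2,0,1$ then give $y_1=0$, $y_0=c$,
$y_2=-c$. Thus $\rho=\dC$ and $m\equiv1$. However, $p_n$ is constant and
$q_n=p_n-2^{2-n}z$ for $n\ge2$. So $m_n(\infty)=0$, and
$\{|m-m_n|\ge1/2\}$ has infinite capacity for every $n\ge2$.\qed
\end{remark}

The resolvent criterion of \cite{AKV} and \cite[Theorem~2.3]{BDZ} was
not used above. For completeness we derive it from Lemma~\ref{decay} by
the usual argument. Fix $z\in\dC$ at which no $\alpha_n^L,\alpha_n^R$
vanishes, so that the following quotients are defined. For $\phi\in\dC$
put $r_n=\phi q_n-p_n$, where $q_0=1$ and $p_0=0$. For any sequence
$(y_n)$ write $y_n^L=y_n/(\alpha_0^L\cdots\alpha_{n-1}^L)$ and
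$y_n^R=y_n/(\alpha_0^R\cdots\alpha_{n-1}^R)$. Finally let
$R_{jk}=r_j^Rq_k^L$ for $j\ge k$ and $R_{jk}=q_j^Rr_k^L$ for $j\le k$.

\begin{proposition}
We have $z\in\rho$ if and only if $|R_{jk}|\le\gamma\,\delta^{|j-k|}$
for some $\phi\in\dC$, $\gamma>0$, $\delta\in(0,1)$ and all $j,k$. In
that case $R=G(z)$ and $\phi=m(z)$.
\end{proposition}

\begin{proof}
Both $p_n$ and $q_n$ satisfy
$y_{n+1}=\beta_ny_n-\alpha_{n-1}^L\alpha_{n-1}^Ry_{n-1}$ for $n\geq1$.
Hence $Tq^R=0$ and $Tr^R=e_0$ as formal products, and
$q_{k+1}r_k-r_{k+1}q_k=\prod_{i<k}\alpha_i^L\alpha_i^R$. The first two
relations give $(TR)_{jk}=0$ for $j\ne k$, and the third gives
$(TR)_{kk}=\alpha_k^R(q_{k+1}^Rr_k^L-r_{k+1}^Rq_k^L)=1$. By
transposition, also $RT=I$.

If the estimate holds, summing over the diagonals shows that $R$ is
bounded. So $z\in\rho$, $R=G$ and $\phi=R_{00}=m$. Conversely, let
$z\in\rho$ and take $\phi=m$. A formal solution of $y^\top T=e_0^\top$,
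or of $Ty=e_k$, is determined by $y_0$. Hence $R$ and $G$ have the same
row $0$, and then the same columns. Now apply Lemma~\ref{decay}.
\end{proof}

\section{The example of Markov functions}\label{sec4}

Let $\varphi$ and $\mu$ be as in \S\ref{sec1}. We interpolate at the
pairs $\zeta_j,\overline{\zeta_j}$, $j\ge0$, where
\begin{equation}\label{nodes}
    \dist(\zeta_j,[a,b])\ge\Delta>0 .
\end{equation}
The pencil of \cite[\S5]{BDZ}, which goes back to \cite{DZ}, is defined
through Markov functions $\varphi_0=\varphi,\varphi_1,\dots$ of
probability measures $\mu_j$ on $[a,b]$ by the rules
\begin{gather}
  zB_{jj}-A_{jj}=\frac1{|\varphi_j(\zeta_j)|^{2}}
     \int_a^b\frac{z-t}{|\zeta_j-t|^2}\,d\mu_j(t),
     \qquad s_j=\sqrt{B_{jj}-1}>0,\label{M1}\\
  T_{j+1,j}(z)=s_j(z-\zeta_j),\qquad
  T_{j,j+1}(z)=s_j(z-\overline{\zeta_j}),\label{M2}\\
  1/\varphi_j(z)=zB_{jj}-A_{jj}
    -s_j^2(z-\zeta_j)(z-\overline{\zeta_j})\,\varphi_{j+1}(z).\label{M3}
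\end{gather}
These rules determine at most one pencil. Its existence will be part of
our proof. Let $X$ denote multiplication by $t$ in $L^2(\mu)$.

\begin{theorem}\label{markov}
Assume \eqref{nodes} and $\zeta_j\to\infty$. Then there is a bounded and
boundedly invertible operator $F:\ell^2\to L^2(\mu)$ with
\begin{equation}\label{congr}
    zB-A=F^*(z-X)F,\qquad F^*1=e_0 .
\end{equation}
The operators $A,B$ are bounded and Hermitian, $B-I$ is compact, and
\eqref{NR} holds. Moreover, $\dC\setminus\rho=\supp\mu$, the set
$\overline W$ is the convex hull of $\supp\mu$, and $m=\varphi$ in
$\rho$.
\end{theorem}

This contains \cite[Theorem~5.4]{BDZ}. The proof given there relies on
estimates for the entries of $A$ and $B$, the location of the poles of
the interpolants, the Favard theorem, and a Geronimus transformation. It
ends with an integral formula which is an inverse form of
\eqref{congr}. We construct $F$ directly instead. The bidiagonal
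factorization of $B$ appearing below is known, see \cite{BDZ,D}. For
operator realizations of the Schur transformation at infinity see
\cite{ADL}, and for the related rational Lanczos process see \cite{VVV}.

\begin{proof}
We build an orthonormal sequence $u_0=1,u_1,\dots$ in $L^2(\mu)$. Let
$P_j$ be the orthogonal projection onto
$H_j=\{u_0,\dots,u_{j-1}\}^\perp$, and let $X_j=P_jX|_{H_j}$, so that
$a\le X_j\le b$. Given $u_0,\dots,u_j$, put
\[
   w_j=(\zeta_j-X_{j+1})^{-1}P_{j+1}Xu_j\in H_{j+1},\qquad
   g_j=u_j+w_j .
\]
Then $P_{j+1}(\zeta_j-X)g_j=0$, that is,
\begin{equation}\label{span}
   (\zeta_j-X)g_j\in\spn\{u_0,\dots,u_j\}.
\end{equation}
Set $s_j=\|w_j\|$ and $u_{j+1}=w_j/s_j$. Here $s_j\ne0$, for otherwise
$\spn\{u_0,\dots,u_j\}=\spn\{g_0,\dots,g_j\}$ would be invariant under
$X$ and contain all polynomials, although $\supp\mu$ is infinite. Note
that
\begin{equation}\label{step}
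   s_j\le\frac{\|X\|}{\dist(\zeta_j,[a,b])},\qquad
   P_{j+1}(z-X)g_j=s_j(z-\zeta_j)u_{j+1}.
\end{equation}
Define the isometry $U:\ell^2\to L^2(\mu)$ by $Ue_j=u_j$ and the
weighted shift $S$ by $Se_j=s_je_{j+1}$. Put $F=U(I+S)$. Then
$Fe_j=g_j$ and $F^*1=(I+S^*)e_0=e_0$.

We check that $T(z):=F^*(z-X)F$, with entries
$T_{kj}=\langle(z-X)g_j,g_k\rangle$, is the required pencil. Let $\mu_j$
be the spectral measure of $X_j$ and $u_j$, so that
$\varphi_j(z)=\langle(z-X_j)^{-1}u_j,u_j\rangle$. Since $g_k\in H_{j+1}$
for $k>j$, relation \eqref{step} and Hermitian symmetry show that $T$ is
tridiagonal and satisfies \eqref{M2}. By \eqref{span},
$(\zeta_j-X_j)g_j$ is a multiple of $u_j$. As
$\langle g_j,u_j\rangle=1$, we get
$g_j=(\zeta_j-X_j)^{-1}u_j/\varphi_j(\zeta_j)$. Together with
$\|g_j\|^2=1+s_j^2$, this is \eqref{M1}. Finally, for $z\notin[a,b]$
write $(z-X_j)^{-1}u_j=\varphi_j(z)g_j+h$ with $h\in H_{j+1}$, and apply
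$z-X_j$. Projecting the result onto $H_{j+1}$, and also taking its inner
product with $g_j$, we obtain from \eqref{step}
\begin{align*}
   0&=\varphi_j(z)s_j(z-\zeta_j)u_{j+1}+(z-X_{j+1})h,\\
   1&=\varphi_j(z)T_{jj}(z)
      +s_j(z-\overline{\zeta_j})\langle h,u_{j+1}\rangle .
\end{align*}
Eliminating $h$ gives \eqref{M3}.

By \eqref{step} we have $s_j\to0$. So $S$ is compact with spectral
radius zero, and $I+S$ is invertible. The range of $F$ is thus the
closed span of the $u_j$, which equals the closed span of the $g_j$. It
contains $1$ and is invariant under $X$ by \eqref{span}, hence it is all
of $L^2(\mu)$. This proves that $F$ is invertible.

Now $A=F^*XF$ and $B=F^*F$ are bounded and Hermitian,
$B\ge\|F^{-1}\|^{-2}$, and $B-I=S+S^*+S^*S$ is compact. By
\eqref{congr}, the pencil has the same spectrum and numerical range as
$X$. Since $(F^*)^{-1}e_0=1$, we also get
$m(z)=\langle(z-X)^{-1}1,1\rangle=\varphi(z)$.
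\end{proof}

In \cite[Remark~5.5]{BDZ} the hypothesis $\zeta_j\to\infty$ is weakened
to the requirement that the points stay sufficiently far from $[a,b]$.
In fact it can be dropped.

\begin{proposition}
Under \eqref{nodes} alone, all assertions of Theorem~\ref{markov} hold,
except possibly the compactness of $B-I$.
\end{proposition}

\begin{proof}
It suffices to show that $S$ has spectral radius less than $1$. Given
$x=(x_0,\dots,x_j)$, put $y_0=x_0$ and $y_k=x_k-s_{k-1}y_{k-1}$. Then
\[
   v:=\sum_{k\le j}y_kg_k=\sum_{k\le j}x_ku_k+s_jy_ju_{j+1}.
\]
By \eqref{span}, $P_{j+1}(\zeta_j-X)v=0$, that is,
$s_jy_j(\zeta_j-X_{j+1})u_{j+1}=P_{j+1}X\sum_{k\le j}x_ku_k$. Hence
$s_j|y_j|\le M\|x\|$ with $M=\|X\|/\Delta$. On the other hand,
$y_j=x_j-s_{j-1}x_{j-1}+s_{j-1}s_{j-2}x_{j-2}-\cdots$, so the maximum of
$|y_j|^2$ over $\|x\|=1$ is
\[
   N_j=1+s_{j-1}^2+s_{j-1}^2s_{j-2}^2+\dots+s_{j-1}^2\cdots s_0^2,
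   \qquad N_0=1 .
\]
It follows that $N_{j+1}=1+s_j^2N_j\le1+M^2$. With
$\theta=M^2/(1+M^2)<1$ we get
$s_j^2=(N_{j+1}-1)/N_j\le\theta N_{j+1}/N_j$. The product telescopes, and
\[
   \|S^n\|^2=\sup_j s_j^2\cdots s_{j+n-1}^2\le(1+M^2)\,\theta^n .
   \qedhere
\]
\end{proof}

Consequently, Theorem~\ref{main} applies to $\varphi$, with
$\rho=\overline\dC\setminus\supp\mu$ and with \eqref{NR} satisfied, for
every sequence of conjugate pairs obeying \eqref{nodes}.

\end{document}
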